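\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Complexity of the Continuous $k$-Median Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The continuous $k$-median (Fermat-Weber) problem asks for $k$ centers in a polygonal region that minimize the average distance from a point of the region to its nearest center. Fekete, Mitchell, and Beurer gave polynomial-time algorithms for one center in the $L_1$ metric, and left open the Euclidean metric and the case of a fixed number of centers. We determine the complexity for both metrics, with straight-line or geodesic distances. For input size $N$, a solution of relative error $\eps$ can be computed in time $(N+\log\frac1\eps)^{O(k)}$, and an exact $L_1$ optimum in time $N^{O(k)}$. For $\eps=N^{-\beta}$ with $\beta\ge1$, the best possible exponent of $N$ is $\Theta(\min\{k,\beta\sqrt k\})$, assuming the Exponential Time Hypothesis. Thus the exponent $\sqrt k$, familiar from planar location problems, is lost as the precision grows. The Euclidean algorithm follows from a general theorem: in fixed dimension, a Lipschitz function given as an integral of a bounded semialgebraic function can be minimized \emph{globally} in time polynomial in the input size and the number of digits requested.
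\end{abstract}

\section{Introduction}

\begin{quotation}
``\emph{Measure twice, cut once.}''
\end{quotation}

\paragraph{The Fermat-Weber Problem.}
The classical Fermat-Weber problem asks for a point minimizing the sum of Euclidean distances to finitely many demand points. Bajaj~\cite{Baj} showed that the optimum cannot in general be expressed by radicals. The problem is nevertheless tractable: Chandrasekaran and Tamir~\cite{CT} reach accuracy $\eps$ in time polynomial in the input size and $\log\frac1\eps$. Their algorithm relies on convexity. This is lost when travel must avoid obstacles, and also in the \emph{$k$-median problem}, where each demand point uses the nearest of $k$ centers.

\paragraph{Continuous Demand.}
When demand is spread uniformly over a polygonal region $P$ of area $\mu$, the objective for centers $Z=(z_1,\dots,z_k)\in P^k$ is
\[
f(Z)=\frac1\mu\int_P d(p,Z)\,dp,\qquad d(p,Z)=\min_i d(z_i,p).
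\]
Fekete, Mitchell, and Beurer~\cite{FMB} began the study of exact algorithms for this problem. They gave polynomial-time algorithms for $k=1$ under straight-line and geodesic $L_1$ distances, and proved NP-hardness for geodesic distances when $k$ is part of the input. For constant $k$ they conjectured that the $L_1$ problem can be solved in time $O(n^{ck})$, where $n$ is the number of vertices.

Most other work concerns convex regions. It includes location-allocation iterations without a guarantee of global optimality~\cite{CS}, an approximation scheme for one center~\cite{CHK}, and a constant-factor approximation for $k$ centers~\cite{CJL}. Byrne and Kalcsics~\cite{BK} study how to add one center to existing ones, in the $L_1$ metric with one convex barrier.

\paragraph{Planar Location Problems.}
For finitely many demand points and candidate sites, planarity helps. Marx and Pilipczuk~\cite{MP} solve a broad class of location problems on planar graphs exactly, with exponent $O(\sqrt k)$. Cohen-Addad, de Mesmay, Rotenberg, and Roytman~\cite{Bane} obtain this exponent for $k$-median with candidate sites in the Euclidean plane. They also show that the exponent must be linear in $k$ in dimension four, under the Exponential Time Hypothesis (ETH). For arbitrary $k$ and constant $\eps$ there are polynomial-time approximation schemes on planar graphs~\cite{CKM}. Such results can be applied to continuous demand by discretizing it, at a cost polynomial in $1/\eps$, which is exponential in the number of digits.

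\paragraph{The Euclidean Metric.}
In~\cite{FMB} the Euclidean integrals are expected to be intractable, and approximation by polygonal norms is proposed. The objective is indeed transcendental: already the mean distance from the center of a unit square is $(\sqrt2+\ln(1+\sqrt2))/6$. To our knowledge, no algorithm polynomial in $\log\frac1\eps$ was known for one center among obstacles, or for two centers without obstacles.

The closest general methods are the following. Vigneron~\cite{Vig} optimizes sums of algebraic functions in fixed dimension in time polynomial in $1/\eps$. Lairez, Mezzarobba, and Safey El Din~\cite{LMS} evaluate the volume of a fixed semialgebraic set to high precision. Yomdin~\cite{Yom}, and Binyamini and Novikov~\cite{BN}, cover semialgebraic sets by few analytic charts. From Yomdin we take the idea of discarding a small neighborhood of the singularities and subdividing geometrically around them.

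\paragraph{Summary of Results.}
Let $N$ be the input size. Call $Z$ an \emph{$\eps$-solution} if $f(Z)$ is at most $1+\eps$ times the minimum. The region may have holes. Unless stated otherwise, $d$ is any of four distances: straight-line or geodesic, in the $L_1$ or the Euclidean norm.

\begin{description}
\item[(1)] An $\eps$-solution can be computed in time $(N+\log\frac1\eps)^{O(k)}$ (Theorem~\ref{th:high}). So for each fixed $k$, the Euclidean problem with continuous demand and obstacles is polynomial in the same sense as the classical Fermat-Weber problem.

\item[(2)] This follows from a theorem on the global minimization of integrals of semialgebraic functions in any fixed dimension, which needs no convexity (Theorem~\ref{th:general}).

\item[(3)] For $L_1$ distances, an exact optimum can be computed in time $(nk)^{O(k)}N^{O(1)}$ (Theorem~\ref{th:exact}). This is the form of bound conjectured in~\cite{FMB}, although our constant in the exponent is not small.

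\item[(4)] Under ETH, computing an $N^{-\beta}$-solution for $\beta\ge1$ requires time $N^{\Omega(\min\{k,\beta\sqrt k\})}$ (Theorem~\ref{th:lower}). In particular, the exponents in (1) and (3) are optimal up to a constant factor.

\item[(5)] An $\eps$-solution can also be computed in time $(N/\eps)^{O(\sqrt k)}$ (Theorem~\ref{th:low}). This is a direct application of~\cite{MP}. Together with (1), it shows that (4) is tight for every $\beta\ge1$.
\end{description}

\section{Preliminaries}

\paragraph{Basic Definitions.}
The region $P$ is compact and connected, and its boundary consists of disjoint simple polygons with $n$ rational vertices in total. The input size $N$ is $k$ plus the bit length of $P$. We write $\|\cdot\|$ for the norm in use and $f^*$ for the minimum of $f$. All algorithms are deterministic, and running times count bit operations. For the upper bounds we scale $P$ into $[0,1]^2$ and fix a triangulation with $O(n)$ triangles.

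\begin{lemma}\label{le:triangle}
If $T\subseteq P$ is a triangle of area $A$ and Euclidean diameter $\Delta$, then $\int_T d(p,Z)\,dp\ge A\Delta/(16k)$ for every $Z\in P^k$. In particular, $\mu f^*\ge2^{-O(N)}$.
\end{lemma}

\begin{proof}
The altitude on the longest side is $2A/\Delta$, so a disk of radius $r$ covers area at most $4rA/\Delta$ of $T$. Hence at least half of $T$ is at Euclidean distance at least $\Delta/(8k)$ from all centers. Each of our distances is at least the Euclidean one.
\end{proof}

\paragraph{Shortest Paths.}
In either norm, any two points of $P$ are joined by a shortest path that is polygonal and bends only at vertices of $P$; see~\cite{Mit}. Thus the geodesic distance $d(z,p)$ is the least of the numbers
\begin{equation}\label{eq:geo}
\begin{array}{ll}
\|z-p\|, &\text{if $z$ sees $p$, and}\\[2pt]
\|z-u\|+d(u,v)+\|v-p\|, &\text{for vertices $u$ seen by $z$ and $v$ seen by $p$.}
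\end{array}
\end{equation}
It is at most $2n+2$. The numbers $d(u,v)$ are distances in the visibility graph. In polynomial time they can be computed exactly for $L_1$, and to any given number of bits for $L_2$.

\paragraph{Semialgebraic Sets.}
A \emph{semialgebraic set} is given by a Boolean combination of sign conditions on integer polynomials. Its \emph{size} is the length of this formula, with coefficients in binary and exponents in unary. A \emph{semialgebraic function} is given by such a formula for its graph. We use three standard facts~\cite[Chapters 13 and 14]{BPR}.

\begin{description}
\item[(F1)] Quantifiers can be eliminated in polynomial time from formulas with a bounded number of free variables and quantifiers.

\item[(F2)] Given $s$ polynomials in $K$ variables, of degree at most $D$ (where $D\ge2$) and with $L$-bit coefficients, we can list all sign vectors that they attain on $\R^K$, and compute $B$ bits of a point attaining each, in time $(sD)^{O(K)}(L+B)^{O(1)}$.

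\item[(F3)] Within the same bound we can minimize one of these polynomials over a nonempty compact set defined by weak inequalities in the others. The minimum and a minimizer are returned exactly, as real algebraic numbers.
\end{description}

Let $g(x,t)$ be a polynomial in a bounded number of variables, with $t$ a single variable. Consider a sign vector attained by $(g,\partial_tg,\partial_t^2g,\dots)$ whose first entry is zero and which is not entirely zero. By Thom's lemma~\cite[Chapter 2]{BPR}, for each $x$ it is attained by at most one $t\in[0,1]$. The corresponding \emph{root function} maps $x$ to this $t$, or to $0$ if there is none. By (F1) and (F2), the root functions of $g$ are semialgebraic and can all be computed in polynomial time. Unless $g(x,\cdot)$ is identically zero, each of its roots in $[0,1]$ is the value at $x$ of a root function.

\section{Approximation by Piecewise Polynomials}

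Sums and integrals are the two obstacles to using (F1)--(F3). A sum of many algebraic functions can have exponential degree, and an integral need not be algebraic at all. Polynomials have neither defect. We therefore show that a semialgebraic function can be replaced by a piecewise polynomial whose size is polynomial in the number of correct bits.

\begin{lemma}\label{le:small}
Let $g$ be a nonzero integer polynomial of degree at most $D$ in $w$ variables, and let $0<\delta<1$. Then $|g|\ge\delta^{wD}$ on $[0,1]^w$, outside a set of volume at most $2wD\delta$.
\end{lemma}

\begin{proof}
This is clear for $w=0$. For $w>0$, apply induction to the leading coefficient of $g(x,t)$ in the last variable $t$. For each remaining $x$, factor $g(x,\cdot)$ over $\mathbb C$ and exclude the values of $t$ within distance $\delta$ of a root.
\end{proof}

\begin{theorem}\label{th:approx}
Fix $w$. Given a semialgebraic function $\psi:[0,1]^w\to[0,1]$ of size $S$ and an integer $b\ge1$, we can compute in time $(S+b)^{O(1)}$ disjoint semialgebraic sets $X_i\subseteq[0,1]^w$ of total volume at least $1-2^{-b}$, and rational polynomials $h_i$, such that $|\psi-h_i|\le2^{-b}$ on $X_i$.
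\end{theorem}

\begin{proof}
We use induction on $w$. For $w=0$, approximate the number $\psi$ by bisection, using (F1). For $w\ge1$, write the argument as $(x,t)$ with $x\in[0,1]^{w-1}$. We will interpolate in $t$, at nodes that move with the singularities of $\psi(x,\cdot)$.

\medskip\noindent
\textbf{Step 1: Locating the singularities.}
The graph of $\psi$ has empty interior. So at each of its points, some nonzero polynomial of its formula vanishes. Let $Q(x,t,y)$ be the squarefree part of the product of these polynomials, with integer coefficients. Then $Q(x,t,\psi(x,t))=0$ on the whole cube, which forces $Q$ to involve $y$. Let $D$ be the degree of $Q$, let $g(x,t)$ be its leading coefficient in $y$, and let $R(x,t)$ be the resultant of $Q$ and $\partial_yQ$ with respect to $y$. As $w$ is fixed, these are computable in polynomial time. Since $Q$ is squarefree, $R$ is not the zero polynomial. At any complex point with $R\ne0$, we have $g\ne0$ and the roots of $Q$ in $y$ are simple.

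Let $Y$ be the set of $x\in[0,1]^{w-1}$ for which $R(x,\cdot)$ is not identically zero; it has full volume. For $x\in Y$, let $A(x)$ consist of $0$, $1$, the discontinuities of $\psi(x,\cdot)$, and those real parts of complex zeros of $R(x,\cdot)$ that lie in $[0,1]$. This set is finite, because a semialgebraic function of one variable is piecewise continuous. Use (F1) to describe $\{(x,t):x\in Y,\ t\in A(x)\}$ without quantifiers. Each $t\in A(x)$ is isolated, so it is a root of a polynomial of this description that is not identically zero for this $x$. Hence the root functions $a_1,\dots,a_M$ of these polynomials satisfy
\[
A(x)\subseteq\{a_1(x),\dots,a_M(x)\}\qquad(x\in Y).
\]

\noindent
\textbf{Step 2: Analytic continuation.}
Let $\delta=2^{-b-2}/(M+wD)$. Call a point $(x,t)$ of the cube \emph{good} if
\[
x\in Y,\qquad |g(x,t)|\ge\delta^{wD},\qquad \rho:=\min_j|t-a_j(x)|\ge\delta .
\]
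By Lemma~\ref{le:small}, the other points have volume at most $2^{-b-1}$.

Fix a good point, and let $U\subset\mathbb C$ be the open disk of radius $\rho$ about $t$. Its real diameter lies in $[0,1]$ and avoids $A(x)$, so $U$ contains no zero of $R(x,\cdot)$. For $\zeta\in U$, the roots of $Q(x,\zeta,\cdot)$ are therefore given by holomorphic functions of $\zeta$ whose values are everywhere distinct. Since $\psi(x,\cdot)$ is continuous on the real diameter, it agrees there with one of them, say $y(\zeta)$.

Let $|\zeta-t|\le\rho/2$; note that $|\zeta|\le1$. The polynomial $g(x,\cdot)$ has no zero in $U$, and factoring it gives $|g(x,\zeta)|\ge2^{-D}|g(x,t)|$. If $H$ is the sum of the absolute values of the coefficients of $Q$, Cauchy's bound on the roots of a polynomial yields
\[
|y(\zeta)|\le C:=1+2^DH\delta^{-wD}.
\]
The number $\log C$ is polynomial in $S+b$.

\medskip\noindent
\textbf{Step 3: Interpolation.}
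Choose the least $m\ge2$ with $C3^{-m}\le2^{-b-1}$. Consider the $O(\log\frac1\delta)$ intervals $J=\pm[c,\frac98c]$ with $c=\delta(\frac98)^i\le1$, $i\ge0$. In each take $m$ equally spaced rational nodes $s_{J,l}$, with Lagrange basis polynomials $\lambda_{J,l}$. Put
\[
v_{j,J,l}(x)=\psi\bigl(x,a_j(x)+s_{J,l}\bigr),
\]
or $0$ if the last argument is outside $[0,1]$. By (F1), these are semialgebraic functions of polynomial size in $w-1$ variables.

At a good point, choose $j$ with $|t-a_j(x)|=\rho$, and $J$ containing $t-a_j(x)$. The interval $a_j(x)+J$ contains $t$ and has length at most $\rho/8$. On it, Cauchy's estimate gives $|y^{(m)}|/m!\le C(3\rho/8)^{-m}$. The remainder formula for interpolation now shows that
\begin{equation}\label{eq:interp}
\Bigl|\psi(x,t)-\sum_{l=1}^m v_{j,J,l}(x)\,\lambda_{J,l}\bigl(t-a_j(x)\bigr)\Bigr|
\le C\Bigl(\frac{3\rho}8\Bigr)^{-m}\Bigl(\frac\rho8\Bigr)^m\le2^{-b-1}.
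\end{equation}

\noindent
\textbf{Step 4: Recursion.}
Apply the theorem in dimension $w-1$, with $B$ in place of $b$, to all the functions $a_j$ and $v_{j,J,l}$. Let $M'$ be their number, and let $\Lambda$ bound all $|\lambda_{J,l}|$ and $|\lambda_{J,l}'|$ on $[-2,2]$. Both $M'$ and $\log\Lambda$ are polynomial in $S+b$. Outside a set of volume $M'2^{-B}$ all approximations are defined, and substituting them changes the sum in~\eqref{eq:interp} by at most $2m\Lambda2^{-B}$. A polynomially bounded $B$ makes both quantities at most $2^{-b-1}$.

Finally, collect the polynomials describing the cube, the pieces returned by the recursive calls, and the conditions
\[
x\in Y,\quad |g|\ge\delta^{wD},\quad |t-a_j(x)|\ge\delta,\quad |t-a_j(x)|\le|t-a_{j'}(x)|,\quad t-a_j(x)\in J.
\]
By (F2), their sign vectors partition the cube into polynomially many sets. Keep those consisting of good points at which all approximations are defined. On each, one choice of $j$ and $J$ works throughout, and the substituted sum is a single polynomial. The recursion has depth $w$, so the total time is polynomial.
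\end{proof}

\section{Minimizing Integrals}

The degree of the polynomial in Theorem~\ref{th:approx} grows quickly with $w$. To obtain an exponent linear in $k$, we apply it only to functions of a bounded number of centers. The next definition keeps track of this.

A \emph{local sum of width $w$} on $[0,1]^K$ is a function
\[
G(x)=\sum_\alpha c_\alpha(\chi(x))\,\psi_\alpha(x).
\]
The \emph{terms} $\psi_\alpha$ are semialgebraic functions with values in $[0,1]$, and $\chi(x)$ is the vector of truth values of a list of semialgebraic \emph{tests}. Each term and each test is described using at most $w$ coordinates of $x$. The rational coefficients $c_\alpha$ are computed from $\chi(x)$ by a Boolean circuit, and may depend on all the tests. We specify such circuits by polynomial-time algorithms. The \emph{size} of $G$ is $K$ plus the total size of the terms, tests, and circuit. We call $G$ \emph{polynomial} if its terms are monomials and its tests are sign conditions on polynomials.

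The exceptional set in Theorem~\ref{th:approx} could create spurious minima. We prevent this by always approximating from above.

\begin{lemma}\label{le:major}
Fix $w$. Given a local sum $G$ of width $w$ and size $S$, and $b\ge1$, we can compute in time $(S+b)^{O(1)}$ a polynomial local sum $H$ of width $w$ such that $H\ge G$ everywhere and $\int(H-G)\le2^{-b}$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th:approx} to each term $\psi$, with $B$ in place of $b$. Put $\psi^\pm=h_i\pm2^{-B}$ on $X_i$, and $\psi^+=1$, $\psi^-=0$ outside these sets. Then $\psi^-\le\psi\le\psi^+$ and $\int(\psi^+-\psi^-)\le3\cdot2^{-B}$. Replace $\psi_\alpha$ by $\psi_\alpha^+$ where $c_\alpha\ge0$ and by $\psi_\alpha^-$ elsewhere, and expand into monomials. The new coefficients can be computed from the signs of the polynomials occurring in the old tests and in the sets $X_i$. There are at most $S$ terms and $|c_\alpha|\le2^S$, so $B=b+O(S)$ suffices.
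\end{proof}

\begin{lemma}\label{le:integrate}
Fix $w$. If $H(x,t)$ is a polynomial local sum of width $w$, then $\int_0^1H(x,t)\,dt$ is a local sum of width $2w$, computable in polynomial time.
\end{lemma}

\begin{proof}
Let $r_1(x),\dots,r_M(x)$ be the constants $0$ and $1$ and the root functions of all test polynomials. The new tests are ``$r_i(x)<r_j(x)$'' and, for each test polynomial $g$ and each sign, ``$g(x,t)$ has this sign for all $t$ slightly greater than $r_i(x)$''. Each involves at most $2w$ coordinates, so (F1) applies.

From their truth values we can sort the distinct numbers $r_i(x)$ and find the outcome of every old test on each open interval between consecutive ones. The old circuit then gives the coefficients of $H$ on that interval. A monomial $u(x)t^e$ integrates over $(r_i(x),r_j(x))$ to
\[
\frac{u(x)r_j(x)^{e+1}-u(x)r_i(x)^{e+1}}{e+1}.
\]
So we take all functions $u(x)r_i(x)^{e+1}$ as the new terms. They have values in $[0,1]$, involve at most $2w$ coordinates, and are computable by (F1).
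\end{proof}

\begin{theorem}\label{th:general}
Fix $\ell$. Let $\varphi_1,\dots,\varphi_k:[0,1]^\ell\times[0,1]^\ell\to[0,1]$ be semialgebraic functions of total size $S$, and let
\[
F(Z)=\int_{[0,1]^\ell}\min_i\varphi_i(z_i,p)\,dp,\qquad Z=(z_1,\dots,z_k)\in[0,1]^{\ell k}.
\]
Suppose we are given integers $b,B\ge1$ such that $|F(Z)-F(Z')|\le2^{-b}$ whenever $\|Z-Z'\|_\infty\le2^{-B}$. Then a rational $Z$ with $F(Z)\le\inf F+4\cdot2^{-b}$ can be computed in time $(S+b+B)^{O(k)}$.
\end{theorem}

\begin{proof}
Let $K=\ell k$. The integrand is a local sum of width $3\ell$, with terms $\varphi_i(z_i,p)$ and tests $\varphi_i(z_i,p)\le\varphi_j(z_j,p)$. For each of the $\ell$ coordinates of $p$, apply Lemma~\ref{le:major} and then Lemma~\ref{le:integrate}. Finish with one more application of Lemma~\ref{le:major}. The number of steps and the widths are bounded in terms of $\ell$, and by Fubini's theorem the errors add. So in time $(S+b+B)^{O(1)}$ we obtain a polynomial local sum $H$ with
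\[
H\ge F,\qquad\int_{[0,1]^K}(H-F)\le2^{-b-BK}.
\]
For any $Z$, the points of the cube within $2^{-B}$ of $Z$ in each coordinate have volume at least $2^{-BK}$. At one of them $H-F\le2^{-b}$, and hence $H\le F(Z)+2\cdot2^{-b}$. Thus $0\le\inf H\le\inf F+2\cdot2^{-b}$.

List the sign vectors of the test polynomials of $H$ on the cube, using (F2). For each of them, $H$ is one known polynomial. Further applications of (F2) therefore decide, for a rational $\theta$, whether $H\le\theta$ somewhere on the cube, and give such a point. Bisection on $\theta$ finds a point at which $F\le H\le\inf H+2^{-b}$. Rounding it to a rational point of the cube within $2^{-B}$ increases $F$ by at most $2^{-b}$. These last steps take time $(S+b+B)^{O(K)}$.
\end{proof}

If $F$ has Lipschitz constant $2^L$, we may take $B=b+L$.

\section{Medians at High Precision}

\begin{theorem}\label{th:high}
For straight-line or geodesic distances in the $L_1$ or Euclidean norm, a rational $\eps$-solution of the continuous $k$-median problem can be computed in time $(N+\log\frac1\eps)^{O(k)}$.
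\end{theorem}

\begin{proof}
Let $b$ be a precision to be chosen. In the geodesic case, round the numbers $d(u,v)$ in~\eqref{eq:geo} up to rationals, with error at most $2^{-b}$, and call the resulting function $\tilde d$. In the straight-line case put $\tilde d=d$. Then $d\le\tilde d\le d+2^{-b}\le3n$. The graph of $\tilde d$ is a Boolean combination of polynomially many conditions, each stating a visibility or comparing a number with one expression in~\eqref{eq:geo}. Applying (F1) to each shows that $\tilde d$ is semialgebraic, of size $(N+b)^{O(1)}$.

Try all $n^{O(k)}$ ways of assigning the centers to triangles. If center $i$ is assigned to the triangle with vertices $u,v,w$, parametrize it over the unit square by $\gamma_i(s,t)=u+s(v-u)+st(w-v)$. Put $\varphi_i(z,p)=\tilde d(\gamma_i(z),p)/(3n)$ for $p\in P$, and $\varphi_i(z,p)=0$ otherwise. The function $F$ of Theorem~\ref{th:general} is then within $2^{-b}/(3n)$ of
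\[
\frac{\mu}{3n}\,f\bigl(\gamma_1(z_1),\dots,\gamma_k(z_k)\bigr).
\]
The latter has Lipschitz constant $O(1)$, because the triangles are convex subsets of $P$. So Theorem~\ref{th:general} applies with $B=b+O(1)$. Its bisection also gives $\inf F$ up to $O(2^{-b})$, which lets us select the best assignment up to the same error. We obtain $Z$ with $\mu f(Z)\le\mu f^*+O(n2^{-b})$. By Lemma~\ref{le:triangle}, $b=O(N+\log\frac1\eps)$ suffices.
\end{proof}

For $L_1$ distances the limits of integration are affine, and no approximation is needed. As in the treatment of one center in~\cite{FMB}, the objective is piecewise cubic.

\begin{theorem}\label{th:exact}
For straight-line or geodesic $L_1$ distances, an optimal set of $k$ centers can be computed exactly, with real algebraic coordinates, in time $(nk)^{O(k)}N^{O(1)}$.
\end{theorem}

\begin{proof}
Resolving the absolute values in~\eqref{eq:geo} gives $O(kn^2)$ distinct rational affine functions of $(Z,p)\in\R^{2k+2}$, such that $d(p,Z)$ always equals one of them. Take the hyperplanes on which two of them agree, and those on which $p$ or some $z_i$ lies on the line through an edge of $P$. Each open cell of this arrangement lies inside or outside $P^{k+1}$. On a cell inside, the affine functions are strictly ordered and $d(p,Z)$ is continuous, so it equals a single one of them. Extend $d(p,Z)$ by zero outside $P^{k+1}$.

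Suppose that a function $G(x,t)$ of bounded support is a polynomial of degree at most $e$ on each open cell of an arrangement. Project along $t$ the hyperplanes parallel to the $t$-axis and the pairwise intersections of the others. Over an open cell of the projected arrangement, the other hyperplanes are graphs of affine functions in a fixed order. So $\int G\,dt$ is a polynomial of degree at most $e+1$ on that cell.

Applying this twice gives $(nk)^{O(1)}$ hyperplanes in $\R^{2k}$, such that $f$ is a rational polynomial of degree at most three on each open cell in $P^k$. It is found by carrying out the two integrations in the orders determined by a sample point. There are $(nk)^{O(k)}$ such cells, their closures cover $P^k$, and $f$ is continuous. We minimize over each closure by (F3) and take the least of the resulting algebraic numbers.
\end{proof}

\section{Medians at Low Precision}

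When few digits are needed, discretization is faster. We use the following case of the Disjoint Network Coverage theorem of Marx and Pilipczuk~\cite{MP}, in which the objects are single vertices of radius zero. The input, of size $S$, is a planar graph with positive rational edge lengths, a set of candidate vertices, and a list of balls in the graph, each with a prize. In time $S^{O(\sqrt k)}$ one can choose $k$ candidates maximizing the total prize of the balls containing a chosen vertex.

This includes weighted $k$-median on planar graphs. For a demand vertex of weight $w$ whose distances to the candidates are $t_1<\dots<t_r$, use the balls of radius $t_j$ about it, with prizes $w(t_{j+1}-t_j)$ for $j<r$.

\begin{theorem}\label{th:low}
For each of the four distances, a rational $\eps$-solution can be computed in time $(N/\eps)^{O(\sqrt k)}$.
\end{theorem}

\begin{proof}
It suffices to achieve relative error $O(\eps)$ for small $\eps$. Cut each triangle into $\lceil k/\eps\rceil^2$ congruent triangles similar to it, and move the demand of each to one of its vertices. In a triangle of diameter $\Delta$, demand moves by at most $2\eps\Delta/k$. By Lemma~\ref{le:triangle}, every value $f(Z)$ changes by at most $32\eps f(Z)$.

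For the candidates we use exponential grids, as in~\cite{HM}. Let $\rho_0=2^{-O(N)}$ be a power of two below $f^*$. For each demand point and each power of two $\rho\in[\rho_0,6n]$, cut the square of side $2\rho$ about the point into cells of side at most $\eps\rho$. Choose a rational candidate in each nonempty intersection of a cell with a triangle. A center at distance $t$ from its nearest demand point lies in such a square with $\rho\le2t+\rho_0$. So it is within distance $4\eps t+2\eps\rho_0$ of a candidate. Restricting the centers to candidates thus costs a factor $1+O(\eps)$.

Join all pairs among the demand points, candidates, and vertices of $P$ by segments, keeping only the segments inside $P$ in the geodesic case. Their arrangement is a planar graph of size $(N/\eps)^{O(1)}$, in which the distances between these points are given by $d$. Round its edge lengths up to rationals within a factor $1+\eps$, and apply~\cite{MP}.
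\end{proof}

\section{Lower Bounds}

ETH, together with the sparsification lemma~\cite{IPZ}, says that for some $c_0>0$, {\sc 3Sat} with $m$ clauses cannot be solved in time $O(2^{c_0m})$.

\begin{theorem}\label{th:lower}
Assume ETH. There are constants $c>0$ and $k_0$ such that, for each of the four distances, every $k\ge k_0$, and every $\beta\ge1$, no algorithm computes $N^{-\beta}$-solutions of the continuous $k$-median problem in time
\[
O\bigl(N^{c\min\{k,\,\beta\sqrt k\}}\bigr).
\]
For straight-line distances this holds even for simple polygons.
\end{theorem}

The idea is that continuous demand produces quadratic costs, which can force the positions of neighboring centers to satisfy linear equations. A center then passes on as many bits as the precision allows, far more than the $\log N$ bits that specify one of $N$ candidate sites.

Fix $k$, and let $q=\Theta(\sqrt k)$ be an integer specified below. Consider a formula with $m$ clauses, where $m$ is sufficiently large in terms of $k$. Constants in $O(\cdot)$ are absolute, and those in $O_k(\cdot)$ may depend on $k$. A positive number is \emph{moderate} if it lies between $2^{-O(m/q)}$ and $2^{O(m/q)}$. In particular, positive numbers depending only on $k$ are moderate.

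\paragraph{Row and Column Sums.}
We first combine standard row-column-row routing with the packing of bits into integers used in lower bounds for $k$-{\sc Sum}~\cite{PW}.

\begin{lemma}\label{le:sums}
In time $2^{O(m/q^2)}$ we can construct nonempty sets $R_{ij}\subset\mathbb Z^2$, $1\le i,j\le q$, with entries of absolute value less than $2^B$, where $B=O(m/q)$, and with the following property. The formula is satisfiable if and only if there are $(a_{ij},b_{ij})\in R_{ij}$ with $\sum_ja_{ij}=0$ for all $i$ and $\sum_ib_{ij}=0$ for all $j$.
\end{lemma}

\begin{proof}
Distribute the clauses evenly over the cells of a $q\times q$ array. Give every occurrence of a variable its own bit, stored with its clause. Consistency is expressed by at most $3m$ equalities between consecutive occurrences of the same variable.

Replace an equality between cells $(i,j)$ and $(i',j')$ by a chain of three, through new bits in cells $(i,l)$ and $(i',l)$. For each pair $(i,i')$, let $l$ run cyclically through the columns. A row takes part in $O(m/q)$ of the original equalities, so each cell now holds $O(m/q^2+q)=O(m/q^2)$ bits. Each equality lies within a row or a column; assign it to one such line. Since a bit is in at most two equalities, each line receives at most $B=O(m/q)$ of them.

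The equalities $y_0=y_0',\ y_1=y_1',\dots$ of a line all hold if and only if $\sum_h2^h(y_h-y_h')=0$. For every setting of the bits of cell $(i,j)$ that satisfies its clauses, put into $R_{ij}$ the pair of its contributions to the sums of row $i$ and column $j$.
\end{proof}

\paragraph{Energies on a Grid.}
An \emph{edge function} is a function
\[
g(\xi)=-\rho\,\xi^2-\sum_jw_j|\xi-\theta_j|,\qquad\rho,w_j\ge0,\quad\theta_j\in[-1,1].
\]
The \emph{diagonal grid} consists of the integer points with even coordinate sum, two being adjacent if they differ by $(\pm1,\pm1)$. Let $G$ be a connected subgraph of it. Give each vertex $v$ an \emph{axis} $e_v\in\{(1,0),(0,1)\}$ and a variable $x_v\in[-1,1]$. For adjacent $u,v$ put
\[
s_{uv}=\langle e_u,v-u\rangle\in\{-1,1\},\qquad\xi_{uv}=\tfrac12(s_{uv}x_u-s_{vu}x_v).
\]
A \emph{grid energy} is a function
\[
E(x)=\text{const}+\sum_v(\alpha_vx_v^2+\lambda_vx_v)+\sum_{uv}g_{uv}(\xi_{uv}),
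\]
with $\alpha_v\ge0$ and with one edge function for each edge of $G$, oriented arbitrarily.

\begin{lemma}\label{le:energy}
In time $2^{O(m/q^2)}$ we can construct a grid energy with exactly $k$ vertices and a moderate $\gamma<1$, such that $\min E\le0$ if the formula is satisfiable and $\min E\ge\gamma$ otherwise. All numbers in $E$ are rationals with $O(m/q)$ bits.
\end{lemma}

\begin{proof}
Multiply all second coordinates in Lemma~\ref{le:sums} by $2^{B+1}$. For a given cell, let $X$, $Y$, and $T$ be the sets of first coordinates, second coordinates, and coordinate sums of its pairs. If $a\in X$, $b\in Y$, and $a+b\in T$, then $(a,b)$ is one of the pairs, since $a+b$ determines $a\in X$ modulo $2^{B+1}$. Now scale all numbers by $\kappa=2^{-2B-3}/q$.

Put a variable in $[-1,1]$ on each side of each cell, shared between adjacent cells, and three more inside each cell. In a given cell, call them $x_W,x_N,x_E,x_S$ and $x_1,x_2,x_3$. Let $E_0$ be the sum over all cells of
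\begin{align*}
&(x_1-x_W-x_N)^2+(x_2-x_N-x_E)^2+(x_3-x_E-x_S)^2\\
&\quad+\dist(x_2-x_1,X)^2+\dist(x_3-x_2,Y)^2+\dist(x_3-x_1,T)^2,
\end{align*}
plus the squares of the variables on the outer boundary.

If the formula is satisfiable, put the partial row sums on the vertical sides and the partial column sums on the horizontal sides. This extends to a zero of $E_0$, with all variables in $[-1,1]$ by the choice of $\kappa$. Conversely, let $\vartheta=\kappa/(10q)$ and suppose that $E_0<\vartheta^2$ at some point. In each cell, take $a\in X$, $b\in Y$, and $t\in T$ realizing the three distances. All are multiples of $\kappa$, and $|a+b-t|<3\vartheta$, so $a+b=t$. Also $|a-(x_E-x_W)|<3\vartheta$. The sum of the numbers $a$ along a row thus has absolute value less than $(3q+2)\vartheta<\kappa$, so it is zero. The same holds for the columns, and the formula is satisfiable. Put $\gamma=\vartheta^2/2$.

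For $\sigma=\pm1$ and $A=\{a_1<\dots<a_r\}$ we have
\begin{align*}
2\sigma xx'&=x^2+x'^2-(x-\sigma x')^2,\\
\dist(t,A)^2&=t^2-(a_1+a_r)t-\sum_{j<r}(a_{j+1}-a_j)\Bigl|t-\frac{a_j+a_{j+1}}2\Bigr|+\text{const};
\end{align*}
the second identity follows by comparing derivatives. Hence $E_0$ is a sum of a constant, terms $\alpha x^2+\lambda x$ with $\alpha\ge0$, and edge functions of arguments $(x\pm x')/2$. In each cell, the edge functions correspond to the edges of the triangles $WN1$, $NE2$, $ES3$, and $123$, with the last three edges doubled. This multigraph is planar. In the cell $[-1,1]^2$, place $W,N,E,S$ at the midpoints of the sides, and $1,2,3$ at $(-\frac14,\frac14)$, $(\frac14,\frac14)$, $(\frac14,-\frac14)$.

The multigraph consists of $q^2$ translates of one pattern. It can therefore be modeled on $O(q^2)$ points of the diagonal grid: the variables become disjoint rooted trees, and each edge becomes a grid edge, called a \emph{bridge}, between two trees. After refining the grid by a constant factor, we may assume that each bridge is reached on one side by a branch that has a right-angle bend and leads to no other bridge. Choose $q=\Theta(\sqrt k)$ so that at most $k$ points are used, and attach a path on the outside to make the number exactly $k$. The trees and bridges form $G$.

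Identify each old variable with the variable at its root. For every tree edge $uv$, add the penalty
\[
K(s_{uv}x_u+s_{vu}x_v)^2=2Kx_u^2+2Kx_v^2-4K\xi_{uv}^2.
\]
When all penalties vanish, each variable equals that of its root, up to a sign determined by the axes. At a bend $u,v,w$, changing the axis of $v$ reverses the product $s_{vu}s_{vw}$, and hence the signs beyond $v$. We can thus choose the axes so that, when the penalties vanish, each bridge $uv$ has $\xi_{uv}$ equal to the required argument $(x\pm x')/2$ or to its negative. Edge functions are closed under $\xi\mapsto-\xi$, so we can transfer each of them to its bridge. This defines a grid energy $E$ that agrees with $E_0$ when the penalties vanish. In particular, $\min E\le\min E_0$.

The edge functions of $E_0$ have Lipschitz constant $O(1)$ on $[-1,1]$. If $t$ is the largest value of $|s_{uv}x_u+s_{vu}x_v|$ on a tree edge, it follows that $E\ge E_0-Lt+Kt^2$ for some integer $L=O_k(1)$. Taking $K=L^2/(4\gamma)$ gives $E\ge E_0-\gamma$, which is at least $\gamma$ for an unsatisfiable formula.
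\end{proof}

\paragraph{From Energies to Demand.}
Let $M\ge1$ be a moderate upper bound on the sum of the absolute values of the coefficients of $E$, and let $\eta>0$ be small. For each vertex $v$, the \emph{slider} of $v$ is the segment $\{v+\eta xe_v:|x|\le1\}$. For each edge $uv$, its \emph{link} is the segment from the slider end $u+\eta s_{uv}e_u$ to the slider end $v+\eta s_{vu}e_v$. Sliders and links form a connected plane network $\Gamma$, whose segments meet at angles close to $90^\circ$ or $135^\circ$.

Let $d_\Gamma$ be straight-line distance in the straight-line cases, and shortest-path distance within $\Gamma$ in the geodesic cases. The \emph{standard placement} for $x$ has the centers $z_v=v+\eta x_ve_v$.

\begin{lemma}\label{le:network}
For a suitable moderate $\eta$, there is a demand measure $\nu$ on $\Gamma$, of moderate total mass, whose cost $\Phi(Z)=\int d_\Gamma(p,Z)\,d\nu(p)$ has the following properties.
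\begin{description}
\item[(a)] For a constant $\Phi_0$, every standard placement satisfies $|\Phi-\Phi_0-\eta E(x)|\le\eta\gamma/8$.
\item[(b)] If $Z\in\Gamma^k$ costs at most $\min\Phi+1$, then moving each center along $\Gamma$ to the nearest slider gives a standard placement of no larger cost.
\end{description}
\end{lemma}

\begin{proof}
Let $h=1/\sqrt2$ for straight-line Euclidean distance, and $h=1$ in the other three cases. Consider a link $uv$ of length $2R$. For $|\theta|\le1$, let $p(\theta)$ be its point at signed distance $h\eta\theta$ from the midpoint, towards $v$. In a standard placement,
\begin{align*}
d_\Gamma(z_u,p(\theta))&=R+h\eta(1-s_{uv}x_u+\theta)+O(\eta^2),\\
d_\Gamma(z_v,p(\theta))&=R+h\eta(1-s_{vu}x_v-\theta)+O(\eta^2).
\end{align*}
For geodesic distances these formulas are exact. They are also exact for straight-line $L_1$ distance, since the path along slider and link is monotone in both coordinates. For straight-line Euclidean distance they are first-order expansions, as the link makes an angle $45^\circ+O(\eta)$ with each axis. All other centers are farther from $p(\theta)$. Taking the minimum gives
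\[
d_\Gamma(p(\theta),Z)=R+h\eta\bigl(1-\tfrac12(s_{uv}x_u+s_{vu}x_v)-|\theta-\xi_{uv}|\bigr)+O(\eta^2).
\]

We place three kinds of demand, using $\int_{-1}^1|\theta-\xi|\,d\theta=1+\xi^2$ for $|\xi|\le1$.
\begin{itemize}
\item On a link with $g_{uv}(\xi)=-\rho\xi^2-\sum_jw_j|\xi-\theta_j|$, put density $\rho/h$ with respect to $\theta\in[-1,1]$, and mass $w_j/h$ at $p(\theta_j)$. This costs $\eta g_{uv}(\xi_{uv})+O(M\eta^2)$, plus a constant, plus $\eta$ times a linear form with coefficients $O(M)$.
\item On the slider of $v$, put density $\alpha_v$ with respect to its parameter. This costs $\eta\alpha_v(1+x_v^2)$.
\item At the slider ends $v\mp\eta e_v$, put masses $W\pm\lambda_v'/2$. This costs $\eta(2W+\lambda_v'x_v)$. Choose $\lambda_v'=O(M)$ so that the linear terms add up to $\eta\lambda_vx_v$.
\end{itemize}
Here $W=O_k(M)$ is a sufficiently large multiple of $M$. The total is $\Phi_0+\eta E(x)+O_k(M\eta^2)$, so (a) holds for a sufficiently small moderate $\eta$.

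For (b), write $\Phi=W\Phi_1+\Phi_2$, where $\Phi_1$ is the sum of the distances from the $2k$ slider ends to $Z$. The remainder $\Phi_2$ integrates $d_\Gamma(\cdot,Z)$ against a signed measure of total variation $O_k(M)$, independent of $W$. Standard placements have $\Phi_1=2\eta k\le1/10$. If some slider has no center within distance $1/10$, then $\Phi_1\ge1/5$. Since always $|\Phi_2|=O_k(M)$, such a placement costs more than $\min\Phi+1$.

Otherwise each slider has exactly one center within distance $1/10$, which serves both its ends and lies on the slider or on an incident link. If it lies on a link, at distance $t$ from the slider end, move it to that end. Its distance to that end drops by $t$, and its distance to the other end does not increase. So $W\Phi_1$ drops by at least $Wt$, while $\Phi_2$ changes by $O_k(Mt)$. By the choice of $W$, the cost does not increase.
\end{proof}

\paragraph{From Demand to Area.}
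As in the NP-hardness proof of~\cite{FMB}, we represent weights by areas and connections by narrow corridors.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Choose a moderate rational $\tau$ that is much smaller than $\eta\gamma/W$, and much smaller than the spacing between distinct points at which $\nu$ has an atom or changes density. Spread each atom over a piece of $\Gamma$ of length about $\tau$, add density $\tau$ everywhere, and round. The new demand is uniform on each of $2^{O(m/q^2)}$ pieces, whose endpoints and masses are rationals with $O(m/q)$ bits. Each piece has Euclidean length at least $\tau/2$ and positive density at most $\tau^{-2}$. The cost of any placement has changed by $O_k(W\tau)$.

Replace each piece by the rectangle that has it as a middle line and whose area is $\tau^5$ times its mass. The widths are at most $\omega=\tau^3$. The union $P$ is a polygonal region containing $\Gamma$, with rational vertices, and is constructed in time $2^{O(m/k)}$. Interiors of rectangles overlap only within distance $O(\omega)$ of slider ends, in total area $O_k(\tau^6)$.

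We define a map $\pi:P\to\Gamma$. For a slider or link $aa'$ of length $\Lambda\ge2\eta$, take a linear functional $\phi$ with $|\phi(\cdot)|\le\|\cdot\|$ and $\phi(a'-a)=\Lambda$. Let $\chi$ be the continuous function that is $0$ up to $C\omega$, is $\Lambda$ from $\Lambda-C\omega$ on, and is linear in between. Send a point $p$ in a rectangle of $aa'$ to the point of $aa'$ at distance $\chi(\phi(p-a))$ from $a$. For a large constant $C$, these definitions agree on the overlaps. The map $\pi$ is continuous and takes each slider onto itself. It moves points by distance $O(\omega)$, and it stretches paths by a factor of at most $1+O(\omega/\eta)$. Since $\Gamma\subseteq P$, in all four cases
\[
|d(p,p')-d_\Gamma(\pi p,\pi p')|=O_k(\tau)\qquad(p,p'\in P).
\]
Consequently $\tau^{-5}\mu f(Z)=\Phi(\pi Z)+O_k(W\tau)$ for all $Z\in P^k$.

As $\Phi=O_k(W)$, there is a moderate $\eps$ such that every $\eps$-solution $Z$ has $\Phi(\pi Z)\le\min\Phi+\eta\gamma/4$. Lemma~\ref{le:network} then turns $\pi Z$ into a vector $x$ with $E(x)\le\min E+\gamma/2$. Computing $x$ to $O(m/q)$ bits and evaluating $E$ decides satisfiability, by Lemma~\ref{le:energy}. For straight-line distances, we may also omit one piece carrying only the added density $\tau$ from each link outside a spanning tree of $G$. This preserves the estimates and makes $P$ simple.

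We have shown that, for an absolute constant $C'$, the formula reduces to an instance with
\[
N\le2^{C'm/k}\qquad\text{and}\qquad\eps=2^{-C'm/\sqrt k}.
\]
Let $r=\min\{k,\beta\sqrt k\}$, so that $r\ge\sqrt k$. Subdivide an edge of $P$ until $2^{C'm/r}\le N\le2\cdot2^{C'm/r}$. Then $N^{-\beta}\le\eps$. An algorithm running in time $O(N^{cr})$ would decide the formula in total time $2^{O(cm+m/\sqrt k)}$. This contradicts ETH if $c$ is small enough and $k_0$ is large enough.
\end{proof}

\section{Conclusion}

For every fixed $k$, the continuous $k$-median problem can be solved in time polynomial in the input size and the number of digits, even for Euclidean distances among obstacles. Under ETH, Theorems~\ref{th:high}, \ref{th:low}, and~\ref{th:lower} determine the exponent for relative error $N^{-\beta}$ up to a constant factor. It grows from $\sqrt k$ to $k$ as $\beta$ goes from $1$ to $\sqrt k$, and further precision does not increase it.

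\paragraph{Extensions and Open Problems.}
\quad

(1) Theorem~\ref{th:general} applies, with additive error, to bounded semialgebraic demand densities and to squared distances, as in optimal quantization. One multiplies the functions $\varphi_i$ by the density, or squares them. It also applies to straight-line distances in triangulated polyhedra of any fixed dimension.

(2) With $k=1$, the same theorem applies outside location theory. For example, the area of overlap of two polygons under a rigid motion is the integral of a semialgebraic indicator function, and it is Lipschitz in a rational parametrization of the motion. It can therefore be maximized in time polynomial in the input size and $\log\frac1\eps$, whereas the scheme of~\cite{Vig} is polynomial in $1/\eps$.

(3) The constants in our exponents are large, and the algorithms are not practical. What is the best exponent for a single Euclidean center among obstacles? Our results also do not address the question in~\cite{FMB} of beating $O(n^4)$ for a single geodesic $L_1$ center.

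(4) In the Euclidean case we approximate $f^*$ but do not compare it exactly with a given rational number. The complexity of that decision problem remains open.

\end{document}
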